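\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spl}{spl}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\ma{\textsf{\textup{MA}}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}

\title[Walks, ladder systems and cmc spaces]{Walks, ladder systems and countably metacompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Leiderman and Szeptycki asked for a ZFC example of a ladder system whose space is not countably metacompact.
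Carvalho, Inamdar and Rinot found one at the cardinal $\cf(\beth_{\omega+1})$, and asked whether an example may concentrate on points of countable cofinality, so that the space is first countable.
We prove in ZFC that there is a first countable, zero-dimensional Hausdorff example at $\aleph_1$.
More generally, for all infinite regular $\mu<\kappa$, there is a Hausdorff example over every stationary subset of $E^\kappa_\mu$.
At $\aleph_1$, Martin's axiom shows that no countable bound may be imposed on the order types of the ladders.
For ladders of minimal order type, we lower the cardinal from $\cf(\beth_{\omega+1})$ to at most $(2^{\aleph_0})^{++}$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\kappa$ is a regular uncountable cardinal and $S$ is a stationary subset of $\kappa$ consisting of nonzero limit ordinals.
Our terminology is that of \cite{CIR}.
A \emph{ladder system} $\vec L=\langle A_\delta\mid\delta\in S\rangle$ assigns to each $\delta\in S$ a set $A_\delta\s\delta$ with supremum $\delta$.
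If no $A_\delta$ has order type greater than $\xi$, then $\vec L$ is \emph{$\xi$-bounded}.
The space $X_{\vec L}$ consists of the isolated points $(\alpha,0)$ for $\alpha<\kappa$, together with the points $(\delta,1)$ for $\delta\in S$, where a local base at $(\delta,1)$ is given by the sets
$$N(\delta,\epsilon):=((A_\delta\setminus\epsilon)\times\{0\})\cup\{(\delta,1)\}\qquad(\epsilon<\delta).$$
This space is Hausdorff exactly when $\vec L$ is \emph{almost disjoint}, meaning that $\sup(A_\gamma\cap A_\delta)<\gamma$ for all $\gamma<\delta$ in $S$.

A space is \emph{countably metacompact} iff each decreasing sequence of closed sets $\langle D_n\mid n<\omega\rangle$ with empty intersection
can be expanded to a decreasing sequence of open sets $U_n\supseteq D_n$ whose intersection is still empty.
Asking the same for arbitrary sets $D_n$ defines the narrower class of \emph{$\Delta$-spaces}.

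Leiderman and Szeptycki \cite{LS} showed that a Cohen real adds an $\omega$-bounded ladder system over $\omega_1$ whose space is not countably metacompact.
Their Problem~5.11 asks for a $\zfc$ example at any cardinal.
Carvalho, Inamdar and Rinot \cite[Theorem~A]{CIR} gave one at $\kappa=\cf(\beth_{\omega+1})$, using Shelah's middle diamond \cite{Sh775} and the revised GCH theorem.
It is a $\mu$-bounded system over $E^\kappa_\mu$, for any large enough regular $\mu<\beth_\omega$, so its space is not first countable.
They raised the question of getting an example on points of countable cofinality,
and obtained such examples from an arithmetic hypothesis and from a coherent Souslin tree \cite[Theorems B and C]{CIR}.
Our main result is that examples exist at every regular uncountable cardinal and at every smaller cofinality.

\begin{mainthm}\label{thma}
Let $\mu<\kappa$ be infinite regular cardinals. Every stationary $S\s E^\kappa_\mu$ carries a ladder system $\vec L$
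for which $X_{\vec L}$ is a zero-dimensional Hausdorff space that is not countably metacompact.

In particular, there is a ladder system $\vec L$ over $E^{\omega_1}_\omega$ for which $X_{\vec L}$ is a first countable, locally countable, zero-dimensional Hausdorff space of size $\aleph_1$ that is not countably metacompact.
\end{mainthm}

The cardinal $\aleph_1$ is the least possible.
Theorem~\ref{thma} places no bound on the order types of the ladders, and so almost disjointness, which is automatic in \cite[Theorem~A]{CIR}, is here the heart of the matter.
At $\aleph_1$, the trivial bound $\omega_1$ on the order types is the best that $\zfc$ can provide.
This follows from the next theorem, whose case $\xi=\omega$ is known (see \cite{BEGPS} and \cite[\S1]{CIR}).

\begin{mainthm}\label{thmb}
Assume $\ma(\kappa)$. If $\xi<\omega_1$ and $\vec L$ is a $\xi$-bounded ladder system over a stationary subset of $\kappa$, then $X_{\vec L}$ is countably metacompact.
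\end{mainthm}

One may instead insist on ladders of minimal order type, as in \cite[Theorem~A]{CIR}.
In this case, too, the cardinal can be lowered considerably. We write $\mathfrak c$ for $2^{\aleph_0}$.

\begin{mainthm}\label{thmc}
There are infinite regular cardinals $\mu<\kappa\le\min\{\mathfrak c^{++},2^{\mathfrak c}\}$ and a $\mu$-bounded ladder system $\vec L$ over $E^\kappa_\mu$
for which $X_{\vec L}$ is a zero-dimensional Hausdorff space that is not countably metacompact.
\end{mainthm}

We do not obtain an \emph{$\omega$-bounded} example in $\zfc$.
So, if the problem of Leiderman and Szeptycki is read as asking for a locally compact space, it is not settled here; see Question~\ref{q1}.

The case $\kappa=\aleph_1$ of Theorem~\ref{thma} comes from the following guessing principle.

\begin{mainthm}\label{thmd}
Suppose that $S\s\kappa$ is a nonreflecting stationary set, for instance, any stationary subset of $\omega_1$.
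Then there are an almost disjoint ladder system $\langle A_\delta\mid\delta\in S\rangle$ and a proper $\kappa$-complete ideal $J$ over $\kappa$ such that,
for every $X\in J^+$, there are club many $\delta\in S$ with $\sup(A_\delta\cap X)=\delta$.
\end{mainthm}

Theorem~\ref{thmd} is a $\zfc$ relative of the principle $\clubsuit_{\mathrm{AD}}$ of Rinot and Shalev \cite{RS}, in which all cofinal sets $X$ are guessed.
Its proof uses Todorcevic's walks on ordinals \cite{To87}.
On the topological side, the closest $\zfc$ precedent at $\aleph_1$ that we know of is Davies' first countable space with a closed discrete set that is not a $G_\delta$ \cite{Da}.
The additional demand in Theorem~\ref{thma} is that the neighbourhoods be the end segments of a ladder system.
More recently, Hu \cite{Hu} analysed the $\Delta$-property for $\omega$-bounded systems over $\omega_1$,
and Carvalho and Rodrigues \cite{CR} constructed in $\zfc$ a Dowker $P$-space of size $\aleph_2$.
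The latter paper also has a Dowker space of size $\aleph_1$, built from a guessing hypothesis that goes beyond $\zfc$; see Remark~\ref{tg}.

\subsection{Organisation of this paper}
Section~\ref{sec2} reduces the construction of ladders to the construction of sets of tuples, and then proves Theorem~\ref{thmd}.
Section~\ref{sec3} uses club guessing to treat subsets of $E^\kappa_\mu$ when $\mu^+<\kappa$.
Theorems \ref{thma}, \ref{thmb} and \ref{thmc} are proved in Section~\ref{sec4}.

\subsection{Notation and conventions}
We let $E^\kappa_\mu:=\{\delta<\kappa\mid\cf(\delta)=\mu\}$ and $\sup(\emptyset):=0$.
Elements of $[\delta]^n$ are viewed as increasing $n$-tuples.
A set $Y\s[\delta]^n$ is \emph{bounded in $\delta$} iff $Y\s[\epsilon]^n$ for some $\epsilon<\delta$.
For an ideal $J$ over $\kappa$, we put $J^+:=\mathcal P(\kappa)\setminus J$.
A property holds for \emph{club many} $\delta\in S$ iff it holds throughout $S\cap D$ for some club $D\s\kappa$.
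The set $S$ is \emph{nonreflecting} iff $S\cap\eta$ is nonstationary in $\eta$ for every $\eta<\kappa$ of uncountable cofinality.

\section{Almost disjoint ladders from walks}\label{sec2}
\subsection{Motivation}
To refute countable metacompactness, the ladders need only meet one cell of each countable partition of $\kappa$.
It therefore suffices to guess the positive sets of a countably complete ideal of our choice.
We shall use a Fubini power of the ideal of bounded sets.
A positive set then allows us to choose several ordinals in turn, with an application of Fodor's lemma before each choice.

\begin{defn}
For $Z\s[\kappa]^{n+1}$ and $\alpha<\kappa$, let $Z_\alpha:=\{x\in[\kappa]^n\mid \langle\alpha\rangle^\frown x\in Z\}$.
A subset of $[\kappa]^1$ is \emph{large} iff it is unbounded in $\kappa$.
For $n\ge1$, a set $Z\s[\kappa]^{n+1}$ is \emph{large} iff $Z_\alpha$ is large for unboundedly many $\alpha<\kappa$.
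\end{defn}

By induction on $n$, the set $[\kappa\setminus\alpha]^n$ is large for every $\alpha<\kappa$.
By another induction, using the regularity of $\kappa$, if a union of fewer than $\kappa$ many subsets of $[\kappa]^n$ is large, then one of them is large.
Hence, for every map $\pi:[\kappa]^n\rightarrow\kappa$,
$$J_\pi:=\{X\s\kappa\mid \pi^{-1}[X]\text{ is not large}\}$$
is a proper $\kappa$-complete ideal over $\kappa$.
The next lemma turns sets of tuples into ladders.

\begin{lemma}\label{transfer}
Let $n$ be a positive integer. Suppose that for each $\delta\in S$ we are given a cofinal subset $C_\delta$ of $\delta$ and a set $B_\delta\s[\delta]^n$,
such that $C_\gamma\cap C_\delta$ and $B_\gamma\cap B_\delta$ are bounded in $\gamma$ for all $\gamma<\delta$ in $S$.

Then there are an almost disjoint ladder system $\langle A_\delta\mid\delta\in S\rangle$, a map $\pi:[\kappa]^n\rightarrow\kappa$ and a club $E\s\kappa$ such that,
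for all $X\s\kappa$ and $\delta\in S\cap E$, if $B_\delta\cap\pi^{-1}[X]$ is unbounded in $\delta$, then $\sup(A_\delta\cap X)=\delta$.
\end{lemma}
\begin{proof}
Let $\pi$ be an injection from $[\kappa]^n$ to the even ordinals below $\kappa$.
For every $\epsilon<\kappa$, fix an $\epsilon^*<\kappa$ such that $\pi[[\epsilon]^n]\s\epsilon^*$ and $\pi^{-1}[\epsilon]\s[\epsilon^*]^n$.
Let $E$ be the club of nonzero limit ordinals that are closed under $\epsilon\mapsto\epsilon^*$.
For $\delta\in E$ and $Y\s[\delta]^n$, we have $\pi[Y]\s\delta$, and $\pi[Y]$ is bounded in $\delta$ iff $Y$ is.

For $\delta\in S$, put $O_\delta:=\{2\cdot\alpha+1\mid\alpha\in C_\delta\}$. As $\delta$ is a limit ordinal, this is a cofinal subset of $\delta$. Define
$$A_\delta:=\begin{cases}O_\delta\cup\pi[B_\delta],&\text{if }\delta\in E;\\ O_\delta,&\text{otherwise}.\end{cases}$$
Let $\gamma<\delta$ be in $S$. The odd part of $A_\gamma\cap A_\delta$ is $\{2\cdot\alpha+1\mid\alpha\in C_\gamma\cap C_\delta\}$, which is bounded in $\gamma$.
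The even part is empty unless $\gamma,\delta\in E$, in which case it equals $\pi[B_\gamma\cap B_\delta]$ and is again bounded in $\gamma$.
Finally, for $\delta\in S\cap E$, the set $A_\delta\cap X$ contains $\pi[B_\delta\cap\pi^{-1}[X]]$.
\end{proof}

\subsection{Results}
For the rest of this section, assume that $S$ is nonreflecting.
Put $C_{\eta+1}:=\{\eta\}$ for every $\eta<\kappa$.
For a nonzero limit $\eta<\kappa$, let $C_\eta$ be a cofinal subset of $\eta$ of order type $\omega$ if $\cf(\eta)=\omega$, and a club in $\eta$ disjoint from $S$ otherwise.
Then
\begin{equation}\label{avoid}
\sup(C_\eta\cap\gamma)<\gamma\quad\text{whenever }\gamma\in S\text{ and }\gamma<\eta<\kappa.
\end{equation}

\begin{defn}[\cite{To87}]
For $\alpha<\delta<\kappa$, the \emph{walk from $\delta$ to $\alpha$} is the sequence $\delta=\delta_0>\cdots>\delta_n=\alpha$ given by $\delta_{i+1}:=\min(C_{\delta_i}\setminus\alpha)$.
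We put $\rho_2(\alpha,\delta):=n$ and $\lambda(\alpha,\delta):=\max_{i<n}\sup(C_{\delta_i}\cap\alpha)$.
\end{defn}

We also need the point at which two walks split. This is the idea behind the square-bracket operation of \cite{To87}.

\begin{defn}
For $\alpha<\beta<\delta<\kappa$, let $\spl(\alpha,\beta,\delta)$ be the first ordinal $\eta$ along the walk from $\delta$ to $\beta$ such that either $\eta=\beta$ or $C_\eta\cap[\alpha,\beta)\neq\emptyset$.
\end{defn}

\begin{lemma}\label{walks}
Let $\gamma\in S$ and $\gamma<\delta<\kappa$. Then $\lambda(\gamma,\delta)<\gamma$, and:
\begin{enumerate}
\item if $\lambda(\gamma,\delta)<\alpha<\gamma$, then $\rho_2(\alpha,\delta)>\rho_2(\alpha,\gamma)$;
\item if $\lambda(\gamma,\delta)<\alpha<\beta<\gamma$, then $\spl(\alpha,\beta,\delta)=\spl(\alpha,\beta,\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
That $\lambda(\gamma,\delta)<\gamma$ follows from \eqref{avoid}.
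Let $\delta=\delta_0>\cdots>\delta_n=\gamma$ be the walk from $\delta$ to $\gamma$, and suppose that $\lambda(\gamma,\delta)<\alpha<\gamma$.
For every $i<n$, the set $C_{\delta_i}$ misses $[\alpha,\gamma)$.
So, for every $\beta\in[\alpha,\gamma)$, the walk from $\delta$ to $\beta$ consists of $\delta_0,\ldots,\delta_{n-1}$ followed by the walk from $\gamma$ to $\beta$.
As $n\ge1$, taking $\beta=\alpha$ gives~(1).
For~(2), note that no $\delta_i$ with $i<n$ satisfies $\delta_i=\beta$ or $C_{\delta_i}\cap[\alpha,\beta)\neq\emptyset$.
\end{proof}

Thus, just below $\gamma$, the ordinals $\gamma$ and $\delta$ agree on $\spl$ and disagree on $\rho_2$.
An equation between these two quantities will therefore define almost disjoint sets.

\begin{thm}\label{triples}
There is a sequence $\langle B_\delta\mid\delta\in S\rangle$ with $B_\delta\s[\delta]^3$ such that:
\begin{enumerate}
\item for all $\gamma<\delta$ in $S$, the set $B_\gamma\cap B_\delta$ is bounded in $\gamma$;
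\item for every large $Z\s[\kappa]^3$, there are club many $\delta\in S$ for which $B_\delta\cap Z$ is unbounded in $\delta$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $h:\kappa\rightarrow\omega$ such that $\{\eta\in S\mid h(\eta)=n\}$ is stationary for every $n<\omega$.
For $\delta\in S$, let $B_\delta$ be the set of all $(\alpha_0,\alpha_1,\alpha_2)\in[\delta]^3$ such that
$$C_\delta\cap[\alpha_0,\alpha_2)=\emptyset\qquad\text{and}\qquad h(\spl(\alpha_1,\alpha_2,\delta))=\rho_2(\alpha_0,\delta).$$

\begin{claim}
Let $\gamma<\delta$ be in $S$. Then $B_\gamma\cap B_\delta$ is bounded in $\gamma$.
\end{claim}
\begin{proof}
Pick $\epsilon\in C_\gamma$ above $\lambda(\gamma,\delta)$.
Towards a contradiction, suppose that $(\alpha_0,\alpha_1,\alpha_2)\in B_\gamma\cap B_\delta$ and $\alpha_2>\epsilon$.
Since $C_\gamma$ misses $[\alpha_0,\alpha_2)$, we must have $\alpha_0>\epsilon$.
So $\lambda(\gamma,\delta)<\alpha_0<\alpha_1<\alpha_2<\gamma$, and Lemma~\ref{walks}(2) yields
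$$\rho_2(\alpha_0,\delta)=h(\spl(\alpha_1,\alpha_2,\delta))=h(\spl(\alpha_1,\alpha_2,\gamma))=\rho_2(\alpha_0,\gamma).$$
This contradicts Lemma~\ref{walks}(1). Hence $B_\gamma\cap B_\delta\s[\epsilon+1]^3$.
\end{proof}

\begin{claim}\label{hit}
Let $Z\s[\kappa]^3$ be large, let $T\s S$ be unbounded in $\kappa$, and let $\xi<\kappa$.
Then there are $\delta\in T$ and $(\alpha_0,\alpha_1,\alpha_2)\in B_\delta\cap Z$ with $\alpha_0>\xi$.
\end{claim}
\begin{proof}
We choose the three coordinates in turn.

$\br$ For $\gamma\in S$, let $t(\gamma):=\min(T\setminus(\gamma+1))$.
By \eqref{avoid} and Fodor's lemma, there are $\epsilon_0<\kappa$ and a stationary $\Gamma\s S$ such that $\sup(C_{t(\gamma)}\cap\gamma)=\epsilon_0$ for all $\gamma\in\Gamma$.
Pick $\alpha_0>\max\{\xi,\epsilon_0\}$ for which $Z_{\alpha_0}$ is large.
Then find $n<\omega$ and an unbounded $\Gamma'\s\Gamma\setminus(\alpha_0+1)$ such that $\rho_2(\alpha_0,t(\gamma))=n$ for all $\gamma\in\Gamma'$.
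For every $\eta<\kappa$, put $d(\eta):=t(\min(\Gamma'\setminus\eta))$, so that
\begin{equation}\label{deta}
\eta<d(\eta)\in T,\qquad C_{d(\eta)}\cap[\alpha_0,\eta)=\emptyset,\qquad \rho_2(\alpha_0,d(\eta))=n.
\end{equation}

$\br$ By Lemma~\ref{walks}, the map $\eta\mapsto\lambda(\eta,d(\eta))$ is regressive on the stationary set $\{\eta\in S\mid h(\eta)=n\}$.
Let $H$ be a stationary subset of that set on which the map is constant, with value $\epsilon_1$.
As $Z_{\alpha_0}$ is large, we may pick $\alpha_1>\max\{\alpha_0,\epsilon_1\}$ such that $(\alpha_0,\alpha_1,\beta)\in Z$ for unboundedly many $\beta<\kappa$.

$\br$ The map $\eta\mapsto\min(C_\eta\setminus\alpha_1)$ is regressive on $H\setminus(\alpha_1+1)$.
Let $H'$ be a stationary subset on which it is constant, with value $\zeta$.
Pick $\alpha_2>\zeta$ such that $(\alpha_0,\alpha_1,\alpha_2)\in Z$.

Now take $\eta\in H'$ above $\alpha_2$, and let $\delta:=d(\eta)$.
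By \eqref{deta}, $\delta\in T$ and $C_\delta$ misses $[\alpha_0,\alpha_2)$.
Since $\lambda(\eta,\delta)=\epsilon_1<\alpha_1<\alpha_2<\eta$ and $\zeta\in C_\eta\cap[\alpha_1,\alpha_2)$, Lemma~\ref{walks}(2) gives
$$\spl(\alpha_1,\alpha_2,\delta)=\spl(\alpha_1,\alpha_2,\eta)=\eta.$$
As $h(\eta)=n=\rho_2(\alpha_0,\delta)$, we conclude that $(\alpha_0,\alpha_1,\alpha_2)\in B_\delta$.
\end{proof}

To verify Clause~(2), let $Z$ be large.
For each $\xi<\kappa$, Claim~\ref{hit} provides a $b(\xi)<\kappa$ such that, for every $\delta\in S\setminus b(\xi)$, some triple in $B_\delta\cap Z$ lies above $\xi$.
So $B_\delta\cap Z$ is unbounded in $\delta$ whenever $\delta\in S$ is closed under $b$.
\end{proof}

We can now prove Theorem~\ref{thmd}.

\begin{cor}\label{cornonref}
If $S$ is nonreflecting, then there are an almost disjoint ladder system $\langle A_\delta\mid\delta\in S\rangle$ and a proper $\kappa$-complete ideal $J$ over $\kappa$ such that
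every $X\in J^+$ satisfies $\sup(A_\delta\cap X)=\delta$ for club many $\delta\in S$.
\end{cor}
\begin{proof}
By \eqref{avoid} and Theorem~\ref{triples}(1), Lemma~\ref{transfer} applies to the sets $C_\delta$ and $B_\delta$. Let $J:=J_\pi$.
If $X\in J^+$, then $\pi^{-1}[X]$ is large, and Theorem~\ref{triples}(2) gives the conclusion.
\end{proof}

\begin{remark}\label{tg}
At $\omega_1$, one cannot prove in $\zfc$ that $J$ may be taken to be the ideal of countable sets.
Such a system would witness the trace guessing hypothesis of \cite{CR}, which is equivalent to the existence of an $\mathrm{HFD}_w$ matrix \cite[Proposition~3.6]{CR}.
That gives rise to an $S$-space \cite{Ju}, and consistently there are none \cite{To89}.
\end{remark}

\section{Club guessing with pairs}\label{sec3}
When $\mu^+<\kappa$, a stationary subset of $E^\kappa_\mu$ may reflect, and then \eqref{avoid} cannot be arranged.
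In this case club guessing is available, and pairs will do in place of triples.

\begin{fact}[Shelah, see {\cite[Theorem~2.17]{AM}}]\label{cg}
Let $\mu$ be an infinite regular cardinal with $\mu^+<\kappa$, and let $T\s E^\kappa_\mu$ be stationary.
Then there is a sequence $\langle C_\delta\mid\delta\in T\rangle$, with each $C_\delta$ a club in $\delta$ of order type $\mu$,
such that $\{\delta\in T\mid C_\delta\s D\}$ is stationary for every club $D\s\kappa$.
\end{fact}

\begin{thm}\label{pairs}
Let $\mu$ be an infinite regular cardinal with $\mu^+<\kappa$, let $S\s E^\kappa_\mu$, and let $\mathcal S$ be a partition of $S$ into stationary sets.
Then there are an almost disjoint ladder system $\langle A_\delta\mid\delta\in S\rangle$ and a proper $\kappa$-complete ideal $J$ over $\kappa$ such that,
for all $X\in J^+$ and $T\in\mathcal S$, there are stationarily many $\delta\in T$ with $\sup(A_\delta\cap X)=\delta$.
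\end{thm}
\begin{proof}
Apply Fact~\ref{cg} to each $T\in\mathcal S$, obtaining $\langle C_\delta\mid\delta\in S\rangle$.
For $\gamma<\delta$ in $S$, the set $C_\delta\cap\gamma$ has size less than $\mu=\cf(\gamma)$, so it is bounded in $\gamma$. Define
$$B_\delta:=\{(\alpha,\beta)\in[\delta]^2\mid |C_\delta\cap[\alpha,\beta)|=1\}.$$

\begin{claim}
Let $\gamma<\delta$ be in $S$. Then $B_\gamma\cap B_\delta$ is bounded in $\gamma$.
\end{claim}
\begin{proof}
Pick $\epsilon<\epsilon'$ in $C_\gamma$, both above $\sup(C_\delta\cap\gamma)$, and let $(\alpha,\beta)\in B_\gamma\cap B_\delta$.
Since $\beta<\gamma$ and $C_\delta$ meets $[\alpha,\beta)$, we have $\alpha<\epsilon$.
The interval $[\alpha,\beta)$ contains only one element of $C_\gamma$, and hence $\beta\le\epsilon'$.
\end{proof}

\begin{claim}
Let $Z\s[\kappa]^2$ be large and let $T\in\mathcal S$. Then $B_\delta\cap Z$ is unbounded in $\delta$ for stationarily many $\delta\in T$.
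\end{claim}
\begin{proof}
The set $P:=\{\alpha<\kappa\mid Z_\alpha\text{ is unbounded}\}$ is unbounded in $\kappa$.
Let $D$ be the club of all nonzero $\eta<\kappa$ such that $\sup(P\cap\eta)=\eta$, and $\sup(Z_\alpha\cap\eta)=\eta$ for all $\alpha\in P\cap\eta$.
Consider any of the stationarily many $\delta\in T$ with $C_\delta\s D$.
Given three consecutive elements $\eta_0<\eta_1<\eta_2$ of $C_\delta$, pick $\alpha\in P\cap(\eta_0,\eta_1)$ and then $\beta\in Z_\alpha\cap(\eta_1,\eta_2)$.
Then $C_\delta\cap[\alpha,\beta)=\{\eta_1\}$, so that $(\alpha,\beta)\in B_\delta\cap Z$.
As $\eta_0$ may be taken arbitrarily high below $\delta$, we are done.
\end{proof}

It remains to invoke Lemma~\ref{transfer} and set $J:=J_\pi$.
\end{proof}

\section{Ladder systems and topological spaces}\label{sec4}
Two known facts connect the combinatorics to the topology (see \cite[Claim~1]{BEGPS} and \cite[\S4]{CIR}). We include their short proofs.

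\begin{fact}\label{hausdorff}
If $\vec L$ is almost disjoint, then $X_{\vec L}$ is zero-dimensional and Hausdorff.
This applies to every $\mu$-bounded ladder system over a subset of $E^\kappa_\mu$.
\end{fact}
\begin{proof}
Singletons are clearly closed. For $\gamma<\delta$ in $S$, the set $N(\delta,\gamma)$ is disjoint from $N(\gamma,0)$,
and the set $N(\gamma,\sup(A_\gamma\cap A_\delta)+1)$ is disjoint from $N(\delta,0)$.
So all basic open sets are closed.
For the last assertion, note that $|A_\delta\cap\gamma|<\mu=\cf(\gamma)$.
\end{proof}

\begin{fact}\label{cmc}
The space $X_{\vec L}$ is countably metacompact iff for every $g:S\rightarrow\omega$ there is an $f:\kappa\rightarrow\omega$ such that
$\{\alpha\in A_\delta\mid f(\alpha)\le g(\delta)\}$ is bounded in $\delta$ for all $\delta\in S$.
\end{fact}
\begin{proof}
For the forward implication, given $g$, expand the closed sets $D_n:=\{(\delta,1)\mid g(\delta)\ge n\}$ to a decreasing sequence of open sets $U_n$ with empty intersection.
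Put $f(\alpha):=\min\{n\mid(\alpha,0)\notin U_n\}$.
As $U_{g(\delta)}$ is a neighbourhood of $(\delta,1)$, we have $f>g(\delta)$ on an end segment of $A_\delta$.

For the converse, given $\langle D_n\mid n<\omega\rangle$, put $g(\delta):=\min\{n\mid(\delta,1)\notin D_n\}$ and take the corresponding $f$.
The sets $U_n:=D_n\cup\{(\alpha,0)\mid f(\alpha)\ge n\}$ are open and decreasing, and their intersection is empty.
\end{proof}

The next corollary is Theorem~\ref{thma}.

\begin{cor}
Let $\mu<\kappa$ be infinite regular cardinals, and let $S\s E^\kappa_\mu$ be stationary.
Then $S$ carries a ladder system $\vec L$ for which $X_{\vec L}$ is a zero-dimensional Hausdorff space that is not countably metacompact.
If $\mu=\omega$, then $X_{\vec L}$ is first countable, and if $\kappa=\omega_1$, then it is also locally countable.
\end{cor}
\begin{proof}
Fix $g:S\rightarrow\omega$ all of whose fibres $S_m:=g^{-1}\{m\}$ are stationary.

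$\br$ If $\kappa=\mu^+$, then $S$ is nonreflecting. Indeed, if $\eta<\kappa$ has uncountable cofinality,
then the accumulation points of a club in $\eta$ of order type $\cf(\eta)$ form a club of points of cofinality less than $\mu$.
In this case, apply Corollary~\ref{cornonref}.

$\br$ If $\mu^+<\kappa$, apply Theorem~\ref{pairs} with $\mathcal S:=\{S_m\mid m<\omega\}$.

Either way, we get an almost disjoint system $\vec L=\langle A_\delta\mid\delta\in S\rangle$ and an ideal $J$.
By Fact~\ref{hausdorff}, $X_{\vec L}$ is zero-dimensional and Hausdorff.
Given $f:\kappa\rightarrow\omega$, the completeness of $J$ yields an $m<\omega$ with $f^{-1}\{m\}\in J^+$.
So there is a $\delta\in S_m$ for which $\{\alpha\in A_\delta\mid f(\alpha)=g(\delta)\}$ is cofinal in $\delta$.
By Fact~\ref{cmc}, $X_{\vec L}$ is not countably metacompact.
The last sentence of the statement is immediate from the definition of $N(\delta,\epsilon)$.
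\end{proof}

Next, we prove Theorem~\ref{thmb}.

\begin{thm}
Assume $\ma(\kappa)$. If $\vec L=\langle A_\delta\mid\delta\in S\rangle$ is $\xi$-bounded for some $\xi<\omega_1$, then $X_{\vec L}$ is countably metacompact.
\end{thm}
\begin{proof}
Let $g:S\rightarrow\omega$ be given. Let $\mathbb P$ consist of all pairs $p=(f^p,e^p)$ such that:
\begin{itemize}
\item $f^p$ is a finite partial function from $\kappa$ to $\omega$;
\item $e^p$ is a finite partial function on $S$, with $e^p(\delta)\in A_\delta$;
\item $f^p(\alpha)>g(\delta)$ whenever $\delta\in\dom(e^p)$ and $\alpha\in\dom(f^p)\cap(A_\delta\setminus e^p(\delta))$.
\end{itemize}
Order $\mathbb P$ by coordinatewise extension.
Any $\alpha<\kappa$ may be added to $\dom(f^p)$, and any $\delta\in S$ to $\dom(e^p)$, by assigning it a large enough value.
So a filter meeting these $\kappa$ many dense sets yields an $f$ as in Fact~\ref{cmc}.
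It remains to check that $\mathbb P$ is ccc.

Let $\langle p_i\mid i<\omega_1\rangle$ be a sequence of conditions.
Since the ladders are countable, we may assume that the domains of the $f^{p_i}$ form a $\Delta$-system with root $R$, that the domains of the $e^{p_i}$ form a $\Delta$-system, and that the conditions agree on the two roots.
Put
$$x_i:=\dom(f^{p_i})\setminus R\qquad\text{and}\qquad Y_i:=\bigcup\{A_\delta\mid\delta\in\dom(e^{p_i})\}.$$
The sets $x_i$ are pairwise disjoint and the sets $Y_i$ are countable.
Thinning out, we may assume that $x_j\cap Y_i=\emptyset$ for all $i<j$, that all the $x_i$ have the same size $k$,
and that for each $l<k$, the $l^{\text{th}}$ element $x_i(l)$ of $x_i$ is strictly increasing in $i$.

Let $j$ be the countable indecomposable ordinal $\omega^{\xi+1}$.
For $l<k$ and $\delta\in\dom(e^{p_j})$, the set $\{i<j\mid x_i(l)\in A_\delta\}$ has order type at most $\xi<j$.
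Finitely many such sets cannot cover $j$, so there is an $i<j$ with $x_i\cap Y_j=\emptyset$.
As also $x_j\cap Y_i=\emptyset$, the coordinatewise union of $p_i$ and $p_j$ is a condition.
\end{proof}

We turn to ladders of minimal order type.
As in the proof of the middle diamond (see \cite{Sh775} and \cite[\S2]{CIR}), we run many guesses in parallel.
If the points of $S$ have cofinality larger than the number of guesses, then Fodor's lemma takes care of the rest.

\begin{lemma}\label{parallel}
Suppose that $I$ is a set, $\cf(\delta)>|I|$ for all $\delta\in S$, and $\langle G_\delta\mid\delta\in S\rangle$ is a sequence of functions from $I$ to $\omega$
such that, for every stationary $T\s S$, there is an $i\in I$ for which $\{G_\delta(i)\mid\delta\in T\}$ is infinite.
Then $X_{\vec L}$ fails to be countably metacompact for every ladder system $\vec L$ over $S$.
\end{lemma}
\begin{proof}
Suppose that $\vec L=\langle A_\delta\mid\delta\in S\rangle$ is a counterexample.
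For each $i\in I$, apply Fact~\ref{cmc} to the map $\delta\mapsto G_\delta(i)$, obtaining $f_i:\kappa\rightarrow\omega$.
For each $\delta\in S$, as $\cf(\delta)>|I|$, we may pick $\alpha_\delta\in A_\delta$ such that $f_i(\alpha_\delta)>G_\delta(i)$ for all $i\in I$.
By Fodor's lemma, $\delta\mapsto\alpha_\delta$ takes a constant value $\alpha$ on some stationary $T\s S$.
Then $\{G_\delta(i)\mid\delta\in T\}\s f_i(\alpha)$ for every $i\in I$, which is a contradiction.
\end{proof}

\begin{thm}\label{every}
Suppose that $\theta$ is an infinite cardinal with $\theta^{\aleph_0}=\theta$, that $\kappa\le2^\theta$, and that $\cf(\delta)>\theta$ for all $\delta\in S$.
Then $X_{\vec L}$ fails to be countably metacompact for every ladder system $\vec L$ over $S$.
\end{thm}
\begin{proof}
We use the classical construction of independent functions, as in \cite{EK}.
Let $\langle W_\delta\mid\delta\in S\rangle$ be an injective sequence of subsets of $\theta$.
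Let $I$ be the set of all pairs $(a,\langle b_n\mid n<\omega\rangle)$ such that $a\s\theta$ is countable and the $b_n$ are pairwise distinct subsets of $a$.
Then $|I|\le\theta^{\aleph_0}=\theta$.
For $i=(a,\langle b_n\mid n<\omega\rangle)$ in $I$, put $G_\delta(i):=n$ if $W_\delta\cap a=b_n$, and $G_\delta(i):=0$ if there is no such $n$.

Given distinct $\delta_0,\delta_1,\ldots$ in $S$, pick a countable $a\s\theta$ for which the sets $b_n:=W_{\delta_n}\cap a$ are pairwise distinct.
The resulting $i\in I$ satisfies $G_{\delta_n}(i)=n$ for all $n<\omega$.
So Lemma~\ref{parallel} applies.
\end{proof}

\begin{fact}[Shelah, \cite{Sh922}]\label{diamond}
If $\theta$ has uncountable cofinality and $2^\theta=\theta^+$, then $\diamondsuit(E^{\theta^+}_\omega)$ holds.
\end{fact}

Theorem~\ref{thmc} is the case $\theta=\mathfrak c$ of our last result.

\begin{cor}
Let $\theta$ be an infinite cardinal with $\theta^{\aleph_0}=\theta$.
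Then there are infinite regular cardinals $\mu<\kappa\le\min\{\theta^{++},2^\theta\}$ and a $\mu$-bounded ladder system $\vec L$ over $E^\kappa_\mu$
for which $X_{\vec L}$ is a zero-dimensional Hausdorff space that is not countably metacompact.
\end{cor}
\begin{proof}
The separation properties follow from Fact~\ref{hausdorff}.

$\br$ If $2^\theta\ge\theta^{++}$, let $\mu:=\theta^+$ and $\kappa:=\theta^{++}$.
By Theorem~\ref{every}, any $\mu$-bounded ladder system over $E^\kappa_\mu$ works.

$\br$ Otherwise, let $\mu:=\omega$ and $\kappa:=\theta^+=2^\theta$.
As $\theta^{\aleph_0}=\theta$, we have $\cf(\theta)>\omega$.
So Fact~\ref{diamond} provides functions $f_\delta:\delta\rightarrow\omega$ for $\delta\in E^\kappa_\omega$ such that every $f:\kappa\rightarrow\omega$ extends $f_\delta$ for stationarily many $\delta$.
If some fibre of $f_\delta$ is cofinal in $\delta$, let $A_\delta$ be a cofinal subset of that fibre of order type $\omega$, and let $g(\delta)$ be the value of $f_\delta$ on it.
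If not, let $A_\delta$ be any cofinal subset of $\delta$ of order type $\omega$, and let $g(\delta):=0$.

Every $f:\kappa\rightarrow\omega$ has an unbounded fibre, and this fibre is cofinal in club many $\delta$.
For any such $\delta\in E^\kappa_\omega$ with $f_\delta\s f$, we get $f[A_\delta]=\{g(\delta)\}$.
By Fact~\ref{cmc}, $X_{\vec L}$ is not countably metacompact.
\end{proof}

Two questions on ladders of minimal order type are left open.
By Theorem~\ref{thmb}, an example for the first cannot be found below $\mathfrak c$ in $\zfc$ alone.

\begin{q}[\cite{LS,CIR}]\label{q1}
Does $\zfc$ prove that some regular cardinal carries an $\omega$-bounded ladder system whose space is not countably metacompact?
\end{q}

\begin{q}
Can the bound in Theorem~\ref{thmc} be replaced by a fixed aleph, such as $\aleph_2$?
\end{q}

\begin{thebibliography}{99}
\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, 2010, 1149--1227.

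\bibitem{BEGPS} Z. Balogh, T. Eisworth, G. Gruenhage, O. Pavlov and P. Szeptycki, \emph{Uniformization and anti-uniformization properties of ladder systems}, Fund. Math. 181 (2004), 189--213.

\bibitem{CIR} R. Carvalho, T. Inamdar and A. Rinot, \emph{Diamond on ladder systems and countably metacompact topological spaces}, J. Symb. Log., published online 2024; arXiv:2309.13367.

\bibitem{CR} R. R. Carvalho and V. de O. Rodrigues, \emph{A Dowker $P$-space of cardinality $\aleph_2$ in ZFC}, arXiv:2612.09821.

\bibitem{Da} P. Davies, \emph{Nonperfect spaces with point-countable bases}, Proc. Amer. Math. Soc. 77 (1979), 276--278.

\bibitem{EK} R. Engelking and M. Kar{\l}owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. 57 (1965), 275--285.

\bibitem{Hu} X.-Y. Hu, \emph{Carrier ideals, tail obstructions, and remainder traces for ladder-system spaces}, arXiv:2607.25979.

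\bibitem{Ju} I. Juh\'asz, \emph{HFD and HFC type spaces, with applications}, Topology Appl. 126 (2002), 217--262.

\bibitem{LS} A. Leiderman and P. Szeptycki, \emph{On $\Delta$-spaces}, arXiv:2307.16047.

\bibitem{RS} A. Rinot and R. Shalev, \emph{A guessing principle from a Souslin tree, with applications to topology}, Topology Appl. 323 (2023); arXiv:2104.09150.

\bibitem{Sh775} S. Shelah, \emph{Middle diamond}, Arch. Math. Logic 44 (2005), 527--560.

\bibitem{Sh922} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010), 2151--2161.

\bibitem{To87} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{To89} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.
\end{thebibliography}

\end{document}
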